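# Chimera states near global coupling: an exponentially small threshold and its exact exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Identical phase oscillators with global coupling cannot split into locked and drifting groups. In the solvable models of chimera states, such a split requires the coupling to depart from global by an amount $A$ proportional to $\cos\alpha$, where $\alpha$ is the phase lag. Here we determine the threshold over all networks and all types of dynamics. As $A\to0$, drift is possible for $\cos\alpha<(\lambda_*-o(1))/\log(1/A)$. It is impossible for $\cos\alpha>(\lambda_*+o(1))/\log(1/A)$, unless the order parameter stays near zero. The constant $\lambda_*\approx0.267$ is the maximum of an elementary function. The threshold is attained by stable periodic weak chimeras in symmetric networks of every sufficiently large size.

## 1. Background

Chimera states entered nonlinear dynamics in 2002, when Kuramoto and Battogtokh found locked and drifting oscillators side by side on a ring of identical units [1]. Two ingredients seemed essential. The coupling had to be non-global, and the phase lag $\alpha$ had to be close to $\pi/2$.

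The review by Panaggio and Abrams [2] describes how these ingredients trade off in a two-cluster network with weights $1\pm A$. There, stationary chimeras appear in a saddle-node bifurcation at $A\approx2\cos\alpha$ [3]. The review leaves the general picture open. Why does near-global coupling force $\alpha$ towards $\pi/2$? Which conditions are necessary for a chimera? Which networks support one?

In this paper we answer these questions near global coupling. The linear law of the two-cluster model turns out to be far from the true boundary. Stable chimeras exist when $A$ is exponentially small in $1/\cos\alpha$, and we find the best possible exponent.

## 2. Where is the threshold?

Consider $N$ identical oscillators with real-valued phases,
$$\dot\theta_i=\omega-\frac1N\sum_{j=1}^NK_{ij}\sin(\theta_i-\theta_j+\alpha),\tag{1}$$
and set $\omega=0$ by passing to a rotating frame. We say that the network has *contrast at most $A$* if $N^{-1}\sum_j|K_{ij}-1|\le A$ for every $i$. The weights need not be symmetric or positive.

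Write $\langle\cdot\rangle$ for the average over oscillators, and put
$$Z=\langle e^{i\theta_j}\rangle,\qquad r=|Z|,\qquad h=e^{-i\alpha}Z.$$
Then (1) becomes
$$\dot\theta_i=\operatorname{Im}(he^{-i\theta_i})+e_i(t),\qquad |e_i(t)|\le A.\tag{2}$$

A solution *drifts* if some difference $\theta_i-\theta_j$ is unbounded as $t\to\infty$. Any state with locked and drifting parts has this property, whether it is stationary, breathing or chaotic. We call a solution a *weak chimera* if some oscillators share a mean frequency and others have a different one. This is the frequency criterion of Ashwin and Burylko [4], without their requirement that all nodes be related by symmetries.

Define
$$\Lambda_k(a,b)=\int_a^b\frac{v\,dv}{(k+v)(1+v^2)},$$
$$J(k)=\Lambda_k(0,k)=\frac{\arctan k+\frac k2\log(1+k^2)-k\log2}{1+k^2},\qquad \lambda_*=\max_{k>0}J(k).$$
The substitution $v=kt$ gives
$$J(k)=\int_0^1\frac{kt}{1+k^2t^2}\,\frac{t}{1+t}\,\frac{dt}{t}.$$
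In logarithmic variables this is a convolution of log-concave functions, so $J$ is unimodal. Its values at $k=2.2,\ 2.3,\ 2.4$ are about $0.2672,\ 0.2673,\ 0.2671$. Thus $\lambda_*\approx0.267$, attained near $k=2.3$.

**Theorem 1 (existence).** *Let $0<\lambda<\lambda_*$. Suppose that $\alpha<\pi/2$ is sufficiently close to $\pi/2$, and put $A=e^{-\lambda/\cos\alpha}$. For every $N\ge(\cos\alpha)^{-2}$ there is a symmetric matrix $K$, with equal row sums and $|K_{ij}-1|\le A$, for which (1) has a weak chimera. Modulo rotation, this solution is periodic and exponentially stable in the full phase space. It coexists with stable synchrony, and its frequency gap is of order $\cos\alpha$. If $\lambda\ge1/4$, its order parameter exceeds $1/2$ during each period.*

**Theorem 2 (non-existence).** *Let $\lambda>\lambda_*$ and $r_0>0$. There is $A_0>0$, depending only on $\lambda$ and $r_0$, with the following property. If $0<A\le A_0$ and*
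$$\cos\alpha\ge\frac{\lambda}{\log(1/A)},$$
*then no solution with $r(0)\ge r_0$ drifts, in any network of any size with contrast at most $A$.*

**Corollary.** *Let $c_*(A)$ be the supremum of the values of $\cos\alpha$ for which some network of contrast at most $A$ has a drifting solution with $r(0)\ge1/2$. Then*
$$\lim_{A\to0}c_*(A)\log(1/A)=\lambda_*.$$
*The limit is unchanged if only stable periodic weak chimeras in symmetric networks with equal row sums are counted.*

The proof of Theorem 2 uses only (2), so it also covers frequency detuning and bounded forcing of size $A$. The hypothesis on $r(0)$ cannot be dropped (section 3.4).

## 3. A simple example

This section proves Theorem 1. Put $\varepsilon=\cos\alpha$, so that $A=e^{-\lambda/\varepsilon}$, and let $k>2$ maximise $J$.

Split the oscillators into two groups $P,Q$ of size $pN$ each and a small group $S$ of size $sN$. Since $N\ge\varepsilon^{-2}$, we can arrange that
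$$2p+s=1,\qquad s=k\varepsilon+O(\varepsilon^2).$$
Let $\chi_i=1,-1,0$ on $P,Q,S$ respectively, and take
$$K_{ij}=1+A\chi_i\chi_j.$$
This is the two-cluster network with a neutral third group added. Its weights are positive and its row sums are equal, so synchrony exists and is stable.

The mechanism is as follows. The phase difference between $P$ and $Q$ swings slowly about $\pi$. Whichever group holds $S$ is slightly heavier, and this imbalance drives the swing. Each swing eventually expels $S$, which moves forward to the other group and reverses the imbalance.

### 3.1. Three-cluster reduction

Suppose that each group is synchronised. Measure angles from the midpoint of $\theta_P$ and $\theta_Q$, so that $P,Q,S$ lie at $\gamma,-\gamma,\xi$. In this frame
$$h=e^{-i\alpha}(2p\cos\gamma+se^{i\xi}),$$
$$e_P=2Ap\sin\gamma\cos(\gamma+\alpha),\qquad e_Q=-2Ap\sin\gamma\cos(\gamma-\alpha),\qquad e_S=0.$$
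Subtracting the equations for $P$ and $Q$ gives
$$\dot\gamma=-\sin\gamma\operatorname{Re}h+2Ap\varepsilon\sin\gamma\cos\gamma.\tag{3}$$

Put $c_i=\operatorname{Re}(he^{-i\theta_i})$. Equation (2) implies
$$\frac d{dt}\log\Big|\sin\frac{\theta_i-\theta_j}2\Big|=-\frac{c_i+c_j}2+\frac{e_i-e_j}2\cot\frac{\theta_i-\theta_j}2.\tag{4}$$
For $0<\gamma<\pi$ and $-\gamma\le\xi\le\gamma$, define
$$u=\cot\gamma,\qquad y=\frac{\sin((\gamma+\xi)/2)}{\sin((\gamma-\xi)/2)}.$$
Thus $y=0$ when $S$ is at $Q$, and $y=\infty$ when $S$ is at $P$. The addition formulas give
$$\cot\frac{\gamma\pm\xi}2=\frac{y^{\mp1}+\cos\gamma}{\sin\gamma},\qquad\frac{\sin\xi}{\sin\gamma}=\frac{y^2-1}{y^2+2y\cos\gamma+1}.$$

Let a prime denote differentiation in the slow time $\tau=\varepsilon t$. For $|u|\le k$, equations (3) and (4) become
$$u'=u+k\,\frac{y^2-1}{y^2+2y\cos\gamma+1}+O(\varepsilon),\qquad \varepsilon y'=\mu y+A(b_-+b_+y^2),\tag{5}$$
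where
$$\mu=\sin\gamma\operatorname{Im}h+2Ap\sin\alpha\sin\gamma\cos\gamma=-\frac u{1+u^2}+O(\varepsilon),$$
$$b_\pm=\mp p\cos(\gamma\pm\alpha)=\tfrac12\sin\gamma+O(\varepsilon).$$
The errors are uniform in $y$ and $N$. In particular, $u'$ is bounded and the $b_\pm$ are bounded below by a positive constant.

### 3.2. The switching cycle

Since $\lambda<J(k)$, there is $u_1\in(0,k)$ with $\Lambda_k(0,u_1)=\lambda$. Replacing $k+v$ by $k-v$ increases the integrand, so there is also $u_2\in(0,u_1)$ with
$$\int_{u_2}^{u_1}\frac{v\,dv}{(k-v)(1+v^2)}=\lambda.$$

**Lemma 1.** *Start (5) from $y=0$ and $u=u_0\in[0,u_1]$. For small $\varepsilon$, the solution passes through $u=-u_1+o(1)$ and then reaches $y=\infty$ with $u=-u_2+o(1)$. The slow time taken lies between two positive constants. These statements are uniform in $u_0$ and $N$.*

*Proof.* There are three stages.

While $y\le\varepsilon$, we have $u=k-(k-u_0)e^\tau+O(\varepsilon)$ and
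$$y(\tau)=\frac A\varepsilon\int_0^\tau b_-(\sigma)\exp\Big(\frac1\varepsilon\int_\sigma^\tau(\mu+Ab_+y)\Big)\,d\sigma.$$
For $\tau\le\varepsilon$ this is $O(A)$. For larger $\tau$, the outer integral lies between constant multiples of $\varepsilon$ and of $1$ times the maximum of its integrand. Hence
$$\varepsilon\log y=-\lambda+\max_{0\le\sigma\le\tau}\int_\sigma^\tau\frac{-u}{1+u^2}+o(1).$$
Up to $o(1)$, the maximum equals $0$ while $u\ge0$ and $\Lambda_k(0,-u)$ afterwards. So $y$ first reaches $\varepsilon$ when $u=-u_1+o(1)$.

At that point $\mu$ is positive and bounded away from zero. Therefore $y$ grows to $1/\varepsilon$ in slow time $O(\varepsilon\log(1/\varepsilon))$, during which $u$ changes by $o(1)$. Let $\tau_1$ be the end of this second stage.

From then on, as long as $u\le-u_2/2$, the variable $y$ increases and $u'=u+k+O(\varepsilon)$. Put $I(\tau)=\int_{\tau_1}^\tau\mu$. The equation for $1/y$ gives
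$$\frac{e^{I(\tau)/\varepsilon}}{y(\tau)}=\varepsilon-\frac A\varepsilon\int_{\tau_1}^\tau(b_++b_-y^{-2})\,e^{I(\sigma)/\varepsilon}\,d\sigma.$$
Since $I'$ lies between positive constants, the right side vanishes when $I=\lambda+o(1)$. Also
$$I=\int_{-u}^{u_1}\frac{v\,dv}{(k-v)(1+v^2)}+o(1),$$
so this happens at $u=-u_2+o(1)$. ∎

Let $\Pi(u_0)$ be the value of $-u$ when $S$ reaches $P$. The crossing is transverse, because $\dot\theta_S-\dot\theta_P=-e_P>0$ there, so $\Pi$ is continuous. By Lemma 1 it maps $[0,u_1]$ into itself, and hence has a fixed point.

Exchanging $P$ and $Q$ is a symmetry of the equations, and acts by $(\gamma,\xi)\mapsto(\pi-\gamma,\xi-\pi)$. The fixed point therefore gives a solution with
$$\gamma(t+T)=\pi-\gamma(t),\qquad\xi(t+T)=\xi(t)+\pi,\tag{6}$$
where $T$ is of order $1/\varepsilon$. The groups $P$ and $Q$ are frequency locked, and $S$ gains $2\pi$ on them in each period $2T$.

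### 3.3. Stability

An overline denotes the average over one period. Since $r=|\cos\gamma|+O(\varepsilon)$, Lemma 1 and the bound on $u'$ show that $\overline{r^2}$ is bounded below by a positive constant.

The linearisation of (1) preserves the three-dimensional cluster subspace. It also preserves the zero-sum perturbations within each group $\sigma\in\{P,Q,S\}$, which decay at the instantaneous rate
$$C_\sigma=N^{-1}\sum_jK_{\sigma j}\cos(\theta_j-\theta_\sigma-\alpha).$$
Explicitly,
$$C_S=c_S,\qquad C_P+C_Q=c_P+c_Q+4Ap\varepsilon\sin^2\gamma.$$
By (3),
$$c_P+c_Q=2\cos\gamma\operatorname{Re}h=4Ap\varepsilon\cos^2\gamma-\frac d{dt}\log\sin^2\gamma.$$
The symmetry (6) exchanges $C_P$ and $C_Q$, so
$$\overline{C_P}=\overline{C_Q}=2Ap\varepsilon>0.$$
Next, $p(c_P+c_Q)+sc_S=\operatorname{Re}(hZ^*)=\varepsilon r^2$, where the star denotes complex conjugation. Therefore
$$\overline{C_S}=\overline{r^2}/k+o(1),$$
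which is positive and bounded away from zero.

On the cluster subspace, two Floquet exponents vanish because of rotation and time translation. The third is the mean trace,
$$-\overline{C_P}-\overline{C_Q}-\overline{C_S}+\varepsilon(1+2pA)<0.$$
All non-trivial exponents are negative, so the orbit is exponentially stable.

Finally, $\lambda=\Lambda_k(0,u_1)<\frac1{2k}\log(1+u_1^2)$ and $k>2$. The orbit thus reaches
$$r^2=\frac{u_1^2}{1+u_1^2}+o(1)>1-e^{-4\lambda},$$
which exceeds $1/4$ when $\lambda\ge1/4$. This proves Theorem 1. ∎

### 3.4. Why the order parameter matters

In the same network, place $P$ and $Q$ in antiphase and spread $S$ evenly around the circle. Then $Z$ vanishes for all time. The group $S$ is at rest, while $P$ and $Q$ rotate with frequency $-2Ap\sin\alpha$. This solution drifts for every $A>0$ and every $\alpha\in(0,\pi/2)$, so Theorem 2 needs some lower bound on $r(0)$.

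## 4. What's known

### 4.1. Thresholds for chimera states

Abrams, Mirollo, Strogatz and Wiley solved the two-cluster model on the Ott–Antonsen manifold. They found the saddle-node curve $A=2\beta-2\beta^2+O(\beta^3)$, with $\beta=\pi/2-\alpha$ [3]. Abrams and Strogatz obtained a linear law on a ring with kernel $1+A\cos x$ [5]. Panaggio *et al* later found chimeras in two small populations [6]. These studies treat particular networks and particular branches of solutions. Theorem 1 lowers the required contrast from order $\cos\alpha$ to $e^{-\lambda/\cos\alpha}$.

### 4.2. Conditions that exclude drift

Ashwin and Burylko showed that exactly global coupling excludes weak chimeras, since it preserves the order of the phases [4]. That argument fails for any $A>0$. Delabays and Bullo treated general networks, within sets where neighbouring phases are close [7]. Nagpal *et al* proved frequency synchronisation on large random graphs from a prescribed smooth initial profile [8]. We know of no earlier sharp threshold that covers all networks and all initial states with $r(0)\ge r_0$.

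### 4.3. Related mechanisms and methods

Kori and Kuramoto studied slow switching between two-cluster states [9]. Ashwin *et al* showed that arbitrarily small detuning can destroy locking when the coupling has higher harmonics [10]. Khamkov *et al* described "rotobreathing cyclops" states, made of two clusters and a solitary oscillator, in a model with inertia and a second harmonic [11]. Our orbit has a similar shape, but uses neither inertia nor higher harmonics. Its late departure from $Q$ is an instance of delayed loss of stability, in the sense of Neishtadt [12].

The potential used in the next section is due to Watanabe and Strogatz [13]. Marvel, Mirollo and Strogatz identified the underlying Möbius action [14], and Chen, Engelbrecht and Mirollo gave its interpretation in the hyperbolic plane [15]. What we add is an estimate for the perturbed flow that holds for all time.

## 5. Generalisation to arbitrary networks

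We now prove Theorem 2. Suppose that it fails. Then there is a sequence of drifting solutions of (2) with $r(0)\ge r_0$ and $A\to0$. In this section we define $\varepsilon$ by $A=e^{-\lambda/\varepsilon}$, so that $\cos\alpha\ge\varepsilon$. Limits are taken along this sequence or a subsequence, and no estimate depends on $N$. Fix $\lambda_1>\lambda_*$ and $\delta>0$ with
$$\lambda=\lambda_1+7\delta.$$

The argument has two main steps. First, a slight majority of the oscillators must become exponentially tightly clustered. Second, drift would force that cluster to expand again, by more than is possible.

### 5.1. Hyperbolic geometry

Let $M_t$ be the flow of $\dot z=\frac12(h-h^*z^2)$ on the closed unit disc, with $h(t)$ taken from the actual solution. On the unit circle this is equation (2) without $e_i$. Each $M_t$ is an isometry of the hyperbolic metric $2|dz|/(1-|z|^2)$, whose distance we denote by $d$.

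We call $w(t)=M_t^{-1}(0)$ the *observer*. Its hyperbolic speed is $r(t)$. Define
$$B(z,\theta)=\log\frac{1-|z|^2}{|e^{i\theta}-z|^2},\qquad U_t(\zeta)=\big\langle B(M_t\zeta,\theta_j(t))\big\rangle.$$
The gradient of the $j$th term is the unit vector $n_j(t,\zeta)$ pointing towards the boundary point $M_t^{-1}(e^{i\theta_j(t)})$.

Along any unit-speed geodesic $\Gamma$,
$$U_t(\Gamma(x))=U_t(\Gamma(0))-\big\langle\log(\cosh x-a_j\sinh x)\big\rangle,\qquad a_j=\Gamma'(0)\cdot n_j(t,\Gamma(0)).\tag{7}$$
To check this, move $\Gamma(0)$ to the origin and put $|z|=\tanh(x/2)$. Formula (7) shows that $U_t$ is concave along geodesics, with second derivative at least $-1$. At the observer, $U_t=0$ and $|\nabla U_t|=r$. Hence
$$U_t(\zeta)\le r\,d(\zeta,w(t)).\tag{8}$$

If both $z$ and $e^{i\theta}$ move with the flow, direct differentiation gives
$$\frac d{dt}B(z,\theta)=\operatorname{Re}(he^{-i\theta}).\tag{9}$$
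Both $|\partial_\theta B|$ and $e^B$ are at most $e^{d(0,z)}$, and $e^Bd\theta$ is the element of angle seen from $z$. Including the errors $e_j$, and using $\operatorname{Re}(hZ^*)=r^2\cos\alpha$, we obtain
$$\partial_tU_t(\zeta)\ge\varepsilon r^2-Ae^{d(\zeta,w(t))},\qquad|\partial_tn_j(t,\zeta)|\le Ae^{d(\zeta,w(t))}.\tag{10}$$
Within distance $(\lambda-\delta)/\varepsilon$ of the observer, these error terms are at most $e^{-\delta/\varepsilon}$.

Put $V(v)=\frac12\log(1+v^2)$. Let $g(W)=\sqrt{e^{2W}-1}$ be its inverse, extended by zero for $W<0$. With $R=\varepsilon^{-1/2}$, define
$$H=\sup\{U_t(\zeta):\ t\ge0,\ d(\zeta,w(t))\le R\}.$$
Moving a distance $r_0$ from $w(0)$ along the gradient shows that $H\ge r_0^2/2$. After passing to a subsequence, we may assume that
$$g(H)\to v_*\in(0,\infty].$$

### 5.2. How far can the observer travel?

Given a unit-speed geodesic $\Gamma$, let $\Gamma(X(t))$ be its nearest point to $w(t)$, and let $\rho(t)$ be the distance between them. In these coordinates the metric is $d\rho^2+\cosh^2\!\rho\,dX^2$.

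**Lemma 2.** *Fix constants $\ell>0$, $a\in[0,v_*)$ and $k>-a$. Suppose that, along a subsequence, there are a time $t_0$ and a geodesic $\Gamma$ with $X(t_0)\le0$ such that, for every $x\in[0,\ell/\varepsilon]$:*

1. *$X$ reaches $x$, and the first time $t(x)\ge t_0$ at which it does so is at most $t_0+\varepsilon^{-5}$;*
2. *$d(\Gamma(x),w(t))\le(\lambda-\delta)/\varepsilon$ for $t_0\le t\le t(x)$;*
3. *$U_{t_0}(\Gamma(x))\ge V(a)+\varepsilon kx-o(1)$, uniformly in $x$.*

*Then $\ell\le\Lambda_k(a,v_*)$.*

*Proof.* Fix a small $\eta>0$. At time $t_0$, the component of $n_j$ normal to $\Gamma$ at $\Gamma(x)$ has modulus $\operatorname{sech}(x-x_j)$ for some $x_j\in[-\infty,\infty]$. The average of these moduli has integral at most $\pi$. It is therefore at most $\eta/2$ on a set $\mathcal G\subset[0,\ell/\varepsilon]$ whose complement has measure at most $2\pi/\eta$. By (10) and hypotheses 1 and 2, for $x\in\mathcal G$ the average is still at most $\eta$ at time $t(x)$.

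Put $W(x)=U_{t(x)}(\Gamma(x))$. Take $x\in\mathcal G$, and apply (7) at time $t(x)$ to the perpendicular from $\Gamma(x)$ to the observer. This gives $W(x)=G(\rho)$, where
$$G(\sigma)=\big\langle\log(\cosh\sigma-\nu_j\sinh\sigma)\big\rangle,\qquad\langle|\nu_j|\rangle\le\eta.$$
For $\sigma\ge0$,
$$G(\sigma)\le\log\cosh\sigma+\eta,\qquad G'(\sigma)=\Big\langle\frac{\tanh\sigma-\nu_j}{1-\nu_j\tanh\sigma}\Big\rangle\ge\tanh\sigma-2\eta.\tag{11}$$
The first inequality gives $\sinh\rho\ge g(W-\eta)$. Since $r\ge G'(\rho)$ and $\cosh\rho\le1+\sinh\rho$, the second gives
$$r\cosh\rho\ge(1-2\eta)\,g(W-\eta)-2\eta\qquad\text{at time }t(x).\tag{12}$$

The observer has speed $r$, so $r^2\ge r\cosh\rho\,|\dot X|$. Changing variables along the running maximum of $X$ yields
$$\int_{t_0}^{t(x)}r^2\,dt\ge\int_0^x(r\cosh\rho)(t(x'))\,dx'.$$
Now combine this with (10), (12) and hypothesis 3. The complement of $\mathcal G$ contributes $O(\varepsilon/\eta)$ to $\varepsilon kx$, so for small $\varepsilon$,
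$$W(x)\ge\Psi(x):=V(a)-\eta+\varepsilon\int_{\mathcal G\cap[0,x]}F_\eta(W(x'))\,dx',$$
where
$$F_\eta(W)=k-2\eta+(1-2\eta)\,g(W-\eta).$$

The function $F_\eta$ is non-decreasing. For small $\eta$ it is positive at $V(a)-\eta$, because $k+a>0$. Also $W$ is bounded for each $\varepsilon$, so $\Psi$ is Lipschitz. Thus $\Psi'\ge\varepsilon\mathbf 1_{\mathcal G}F_\eta(\Psi)$ almost everywhere, and
$$\int_{V(a)-\eta}^{\Psi(x)}\frac{dW}{F_\eta(W)}\ge\varepsilon\,|\mathcal G\cap[0,x]|.\tag{13}$$
Choose $x\in\mathcal G$ within $2\pi/\eta+1$ of $\ell/\varepsilon$. The right side of (13) is then $\ell-o(1)$.

Suppose that $v_*<\infty$. We claim that $\rho\le R$ at time $t(x)$. Otherwise, by (11), the point of the perpendicular at distance $R$ from the observer would have potential
$$G(\rho)-G(\rho-R)\ge\log\cosh R-2\eta R\to\infty,$$
although $H$ is bounded. Hence $\Psi(x)\le W(x)\le H$.

Whether $v_*$ is finite or infinite, (13) now gives
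$$\ell\le\int_{V(a)-\eta}^{V(v_*)}\frac{dW}{F_\eta(W)}.$$
Let $\eta\to0$, use dominated convergence, and substitute $W=V(v)$. ∎

### 5.3. A majority must cluster

Put $\Delta=e^{-(\lambda_1+\delta)/\varepsilon}$.

**Lemma 3.** *Let $0<\kappa<v_*$. For small $\varepsilon$ there are a time $t_1$, an angle $\phi$ and a set $\mathcal M$ of at least $(1+\varepsilon\kappa)N/2$ oscillators whose phases at time $t_1$ are within $\Delta$ of $\phi$, modulo $2\pi$.*

*Proof.* Fix $\kappa'\in(\kappa,v_*)$. Choose $a\in(\kappa',v_*)$ so close to $v_*$ (or so large, if $v_*=\infty$) that
$$\Lambda_{-\kappa'}(a,v_*)<\delta.\tag{14}$$
By the definition of $H$, there are $t_0$ and $\zeta$ with $d(\zeta,w(t_0))\le R$ and $U_{t_0}(\zeta)\ge V(a)$.

Let $L=(\lambda_1+4\delta)/\varepsilon$. While $d(\zeta,w(t))\le L$, equations (8) and (10) show that $U_t(\zeta)$ increases at a rate of at least $\varepsilon V(a)^2/(2L^2)$. By (8), it cannot exceed $L$. The distance therefore reaches $L$ at a first time $t_1\le t_0+O(\varepsilon^{-4})$.

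Let $\Gamma$ be the geodesic with $\Gamma(0)=\zeta$ and $\Gamma(L)=w(t_1)$. Put $x_1=R+\delta/\varepsilon$ and
$$\sigma=-\partial_xU_{t_1}(\Gamma(x))\big|_{x=x_1}.$$
For $0\le x\le x_1$, the point $\Gamma(x)$ stays within $L+x_1\le(\lambda-\delta)/\varepsilon$ of the observer during $[t_0,t_1]$. By (10), the corresponding slope at time $t_0$ differs from $\sigma$ by an exponentially small amount.

Suppose that $\sigma\le\varepsilon\kappa'$ along a subsequence. Concavity then gives
$$U_{t_0}(\Gamma(R+x))\ge V(a)-\varepsilon\kappa'x-o(1),\qquad0\le x\le\delta/\varepsilon.$$
Projection onto a geodesic does not increase distances, so $w(t_0)$ projects to a parameter value of at most $R$. Lemma 2 applies to $\Gamma(R+\cdot)$ with $k=-\kappa'$ and $\ell=\delta$, and contradicts (14). Hence $\sigma>\varepsilon\kappa'$ for small $\varepsilon$.

Write $M_{t_1}\Gamma(x_1)=\tanh(D/2)e^{i\phi}$, where $D=L-x_1\ge(\lambda_1+2\delta)/\varepsilon$. With $\psi_j=\theta_j(t_1)-\phi$, formula (7) gives
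$$\sigma=\Big\langle\frac{e^{-D}\cos^2(\psi_j/2)-e^D\sin^2(\psi_j/2)}{e^{-D}\cos^2(\psi_j/2)+e^D\sin^2(\psi_j/2)}\Big\rangle.$$
Every term is at most $1$. An oscillator further than $\Delta$ from $\phi$ contributes at most $-1+8e^{-2\delta/\varepsilon}$. The fraction $f$ of the remaining oscillators thus satisfies
$$2f-1\ge\varepsilon\kappa'-8e^{-2\delta/\varepsilon}\ge\varepsilon\kappa.\qquad∎$$

### 5.4. Drift forces the cluster to expand

As $\kappa\uparrow v_*$, the integral $\Lambda_\kappa(0,v_*)$ tends to $J(v_*)\le\lambda_*$ if $v_*$ is finite, and to zero otherwise. We can therefore fix $\kappa\in(0,v_*)$ with
$$\Lambda_\kappa(0,v_*)<\lambda_1.\tag{15}$$

Apply Lemma 3, and let $\phi$ evolve from time $t_1$ by $\dot\phi=\operatorname{Im}(he^{-i\phi})$. Define the real-valued differences $\psi_j=\theta_j-\phi$, and put
$$c=\operatorname{Re}(he^{-i\phi}),\qquad C(t',t)=\int_{t'}^tc,\qquad m(t)=\max_{t_1\le t'\le t}\big(-C(t',t)\big).$$
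Thus $e^{m(t)}$ is the largest factor by which the flow has stretched an infinitesimal arc at $\phi$, over intervals ending at $t$.

Call the members of $\mathcal M$ *caught* at time $t_1$. Any other oscillator becomes caught when $\psi_j$ first lies in $2\pi\mathbb Z$. The *offset* $\tilde\psi_j$ of a caught oscillator is $\psi_j$ minus the multiple of $2\pi$ nearest to it when it was caught.

Put $\eta_0=e^{-\delta/(2\varepsilon)}$. Let $t_2\le\infty$ be the first time at which an offset has modulus $\eta_0$ or $m=\lambda_1/\varepsilon$. Until then, each $\psi_j$ stays in an interval of length $2\pi+2\eta_0<7$.

We first show that the flow contracts on average during $[t_1,t_2]$. Put $\tilde Z=Ze^{-i\phi}$. The majority is within $\eta_0$ of $\phi$, so
$$\operatorname{Re}\tilde Z\ge\varepsilon\kappa-\eta_0,\qquad|\tilde Z-\tfrac12|\le\tfrac12+\eta_0.$$
The second inequality implies $\operatorname{Re}\tilde Z-r^2\ge-2\eta_0$. From (2),
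$$\langle\dot\psi_j\rangle=\sin\alpha\,(\operatorname{Re}\tilde Z-r^2)-\cos\alpha\operatorname{Im}\tilde Z+\langle e_j\rangle,\qquad c=\cos\alpha\operatorname{Re}\tilde Z+\sin\alpha\operatorname{Im}\tilde Z.$$
Eliminating $\operatorname{Im}\tilde Z$, and using $\cos\alpha\ge\varepsilon$, gives
$$c\cos\alpha+\langle\dot\psi_j\rangle\sin\alpha\ge\cos^2\!\alpha\,(\varepsilon\kappa-\eta_0)-2\eta_0-A\ge\tfrac12\varepsilon\kappa\cos^2\!\alpha.$$
Since $\langle\psi_j\rangle$ varies by less than $7$, integration yields
$$C(t',t)\ge\tfrac12\varepsilon^2\kappa(t-t')-7/\varepsilon,\qquad t_1\le t'\le t\le t_2.\tag{16}$$

Next we bound the offsets. Because $|e^{-i\psi}-1+i\psi|\le\psi^2/2$, they satisfy
$$\frac d{dt}|\tilde\psi_j|\le(\eta_0-c)|\tilde\psi_j|+A$$
almost everywhere. The quantity $C(t',t)-\eta_0(t-t')$ is at least $-m(t)-1$ when $t-t'\le\varepsilon^{-4}$. By (16), it is at least $\varepsilon^2\kappa(t-t')/4$ otherwise. Gronwall's inequality now gives
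$$|\tilde\psi_j(t)|\le e^{m(t)+1}\Big[\Delta+A\Big(\varepsilon^{-4}+\frac4{\kappa\varepsilon^2}\Big)\Big]\le3\Delta e^{m(t)}\le3e^{-\delta/\varepsilon}.\tag{17}$$

So no offset reaches $\eta_0$. If $t_2$ were infinite, every $\psi_j$ would be bounded and the solution would not drift. Hence $t_2$ is finite and $m(t_2)=\lambda_1/\varepsilon$.

### 5.5. The expansion is impossible

Choose $t_0\in[t_1,t_2]$ with $C(t_0,t_2)=-\lambda_1/\varepsilon$. Since $t_0$ attains the maximum in $m(t_2)$,
$$m(t_0)=0,\qquad C(t_0,t)\le0\quad\text{for }t_0\le t\le t_2.$$
By (16), $t_2-t_0\le14/(\kappa\varepsilon^3)$.

We apply Lemma 2 to the geodesic from the observer towards the cluster,
$$\Gamma(x)=M_{t_0}^{-1}\big(\tanh(x/2)\,e^{i\phi(t_0)}\big).$$
In the coordinates attached to $\Gamma$, the function $B(M_{t_0}\,\cdot\,,\phi(t_0))$ equals $X-\log\cosh\rho$. Integrating (9) along the flow line that ends at the origin at time $t$ gives
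$$X(t)-\log\cosh\rho(t)=-C(t_0,t)\ge0.$$
In particular, $X(t_0)=0$ and $X(t_2)\ge\lambda_1/\varepsilon$. Hypothesis 1 therefore holds with $\ell=\lambda_1$.

For $t_0\le t\le t(x)$ we have $0\le X(t)\le x$. The hyperbolic Pythagorean theorem gives
$$\cosh d(\Gamma(x),w(t))=\cosh\rho\,\cosh(x-X)\le e^Xe^{x-X}=e^x.$$
The distance is at most $x+\log2$, which verifies hypothesis 2.

By (17) and $m(t_0)=0$, the members of $\mathcal M$ are within $3\Delta$ of $\phi$ at time $t_0$. From (7),
$$U_{t_0}(\Gamma(x))=-\Big\langle\log\big(e^{-x}\cos^2(\psi_j/2)+e^x\sin^2(\psi_j/2)\big)\Big\rangle.$$
For $0\le x\le\lambda_1/\varepsilon$, each member of $\mathcal M$ contributes at least $x-o(1)$, and every other oscillator contributes at least $-x$. Thus
$$U_{t_0}(\Gamma(x))\ge\varepsilon\kappa x-o(1).$$
This is hypothesis 3 with $a=0$ and $k=\kappa$.

Lemma 2 gives $\lambda_1\le\Lambda_\kappa(0,v_*)$, contradicting (15). This proves Theorem 2. ∎

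The Corollary follows by letting $\lambda$ approach $\lambda_*$ from below in Theorem 1 and from above in Theorem 2.

## 6. Open questions

### 6.1. Can a fully symmetric network reach the threshold?

In our example all nodes have the same natural frequency and total input, but the three groups are not all related by symmetries. The drifting group is also small, a fraction of about $2.3\cos\alpha$, and is internally synchronised. Theorem 2 applies to rings and to chimeras with a large incoherent part. We have not shown that it is sharp within those narrower classes.

### 6.2. Which initial conditions lead to these states?

The chimeras of Theorem 1 attract open sets, but we have no estimate of their basins. The groups $P$ and $Q$ recover from internal perturbations only at the exponentially small rate $2Ap\cos\alpha$, so these states may be difficult to observe. The proof of Theorem 2 also gives no explicit value of $A_0$.

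## 7. Conclusion

Near global coupling, a chimera with an appreciable order parameter requires a phase lag close to $\pi/2$, whatever the network and however complicated the motion. The width of the allowed window is asymptotic to $\lambda_*/\log(1/A)$, far larger than the width of order $A$ found in the solvable models. A single integral, $J$, both limits the dynamics of arbitrary networks and describes the stable three-cluster cycle that reaches the limit.
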